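# A short proof of the Ding–Jost–Li–Wang theorem for the mean field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the mean field equation on a planar domain with a hole has a solution for every parameter in $(8\pi,16\pi)$. The proof uses no blow-up analysis, no monotonicity trick and no sharp Moser–Trudinger inequality. The idea is that near any Dirac mass, interior or on the boundary, a local dilation lowers the free energy at a definite rate. Inserting these dilations into the Picard iteration produces approximate solutions that cannot concentrate.

## 1. Introduction

**Theorem** (Ding, Jost, Li and Wang [DJLW, Theorem 1.1]). *Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain whose complement has a bounded component. For every $\rho\in(8\pi,16\pi)$ there is a smooth solution of*
$$-\Delta u=\rho\,\frac{e^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}$$

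In the notation of [DJLW], $\beta=-\rho$ and $\psi=u/\rho$.

**Previous proofs.** The original proof has three stages.

1. A minimax value is bounded below by the Aubin–Chen–Li improvement [A, ChLi] of the sharp Moser–Trudinger inequality.
2. Struwe's monotonicity trick [St] and a pseudo-gradient flow give solutions for a dense set of $\rho$.
3. The remaining $\rho$ are reached through the blow-up theory of Brezis–Merle [BM] and Li–Shafrir [LS], with an additional analysis at the boundary.

Chen and Lin [CLin] obtained existence for all $\rho\notin8\pi\mathbb N$ by computing the Leray–Schauder degree from sharp estimates on bubbling solutions. Djadli [Dj] and Malchiodi [M] developed the variational approach on closed surfaces. Lucia [Lu] recast stage 2 as a deformation lemma. Li, Sun and Yang [LSY] treat the Dirichlet problem on surfaces, and carry out stage 3 using the Brezis–Merle estimate, a Pohozaev identity and a reflection.

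Most recently, Malchiodi, Malizia and Martinazzi [MMM] proved the Palais–Smale condition on closed surfaces for $\rho\notin8\pi\mathbb N$. This removes stage 2 in that setting, at the price of a bubble-tree and neck analysis for approximate solutions. To my knowledge, every previous proof of the Theorem rests on a quantization theorem for blowing-up sequences.

**What is new.** The proof below dispenses with both stages 2 and 3. The parameter $\rho$ is never varied, and no blowing-up sequence of solutions is analysed. Both stages are replaced by one scaling computation (Lemma 2), which yields an explicit descent map (Section 5). The estimate needed for stage 1 is proved in a few lines from Young's inequality (Lemma 1). Section 7 obtains the other two existence statements of [DJLW] in the same way. The argument gives existence only; it does not give the degree or the compactness of the solution set.

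**Borrowed ideas.** The centre-of-mass argument is from [DJLW]. Lemma 1 is a form of the inequality of [A, ChLi]. The free energy, its entropy estimate and its duality with the usual functional are classical [CLMP, K]. The monotonicity of the Picard map is familiar from the Ricci iteration [R]. The symmetrized kernel in Lemma 2 goes back to Delort [De], and was used for blow-up analysis by Ohtsuka and Suzuki [OS]. Jeanjean [J] built dilations into a minimax scheme for a different problem.

**Background.** Write $\|u\|=\|\nabla u\|_{L^2}$. Let $G(x,y)$ be the Dirichlet Green function and put $G\mu=\int G(\cdot,y)\mu(y)\,dy$. Besides linear elliptic regularity and winding numbers, we use three textbook facts.

* **(F1)** $0\le G(x,y)\le\frac1{2\pi}\log\frac{d}{|x-y|}$, where $d=\operatorname{diam}\Omega$. This is the maximum principle.
* **(F2)** If $u_n$ is bounded in $H_0^1(\Omega)$, then $e^{u_n}$ is bounded in every $L^q$, $q<\infty$. This follows from Trudinger's inequality with any constant [GT, Theorem 7.15].
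* **(F3)** The logarithmic energy $I(\xi)=-\frac1{2\pi}\iint\log|x-y|\,d\xi\,d\xi$ is nonnegative if $\xi$ is the difference of two compactly supported probability measures of finite energy [ST, Lemma I.1.8].

## 2. Two functionals and one identity

Fix $\rho\in(8\pi,16\pi)$. A *density* is a bounded measurable function $\mu\ge0$ on $\Omega$ with integral $1$, identified with the measure $\mu\,dx$. Let $\mathcal M$ be the set of densities that are continuous on $\bar\Omega$, and let $\mathcal H=H_0^1(\Omega)\cap C(\bar\Omega)$. Both carry the topology of uniform convergence. The symbol $\rightharpoonup$ denotes weak convergence of measures on $\bar\Omega$.

For $u\in\mathcal H$ and a density $\mu$, put
$$\mu_u=\frac{e^u}{\int e^u},\qquad Tu=\rho\,G\mu_u,\qquad E(\mu)=\int\mu\,G\mu=\|G\mu\|^2,$$
$$J(u)=\frac{\|u\|^2}{2\rho}-\log\int e^u,\qquad F(\mu)=\int\mu\log\mu-\frac\rho2E(\mu).$$
Equation (1) says that $u=Tu$.

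Expanding the square and using $\int\nabla u\cdot\nabla G\mu=\int u\mu$, we get
$$F(\mu)+\frac{\|u-\rho G\mu\|^2}{2\rho}=J(u)+\int\mu\log\frac{\mu}{\mu_u}. \tag{2}$$
The last integral is nonnegative by Jensen's inequality. Hence
$$J(u)\le F(\mu)+\frac{\|u-\rho G\mu\|^2}{2\rho},\qquad\text{with equality if }\mu=\mu_u. \tag{3}$$

## 3. Away from Dirac masses

**Lemma 1.** *Let $u_n\in\mathcal H$ satisfy $\sup_n J(u_n)<\infty$ and $\mu_{u_n}\rightharpoonup m$, where $m$ is not a Dirac mass. Then $\|u_n\|$ and $J(u_n)$ are bounded.*

*Proof.* Choose relatively open neighbourhoods $A_1,A_2\subset\bar\Omega$ of two points of $\operatorname{supp}m$, with $\operatorname{dist}(A_1,A_2)=2r>0$. For $u=u_n$ with $n$ large, the masses $\mu_u(A_i)$ are bounded away from zero. So the density
$$\nu=\frac12\left(\frac{\mathbf 1_{A_1}}{\mu_u(A_1)}+\frac{\mathbf 1_{A_2}}{\mu_u(A_2)}\right)\mu_u$$
satisfies $\nu\le C\mu_u$, where $C$ denotes constants independent of $n$. Moreover, $\nu$ gives mass at most $\frac12$ to every open disc of radius $r$.

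Since $\rho<16\pi$, we can fix $\alpha$ with $\rho/8\pi<\alpha<2$. Let $h(s)=1+s\log s$, which is positive for $s\ge0$. Young's inequality $st\le s\log s-s+e^t$ and (F1) give
$$2\pi\alpha\,G(x,y)\,\nu(y)\le h(\nu(y))+\Big(\frac d{|x-y|}\Big)^{\alpha}.$$
Multiply by $\nu(x)$ and integrate over $\{|x-y|<r\}$. The first term on the right contributes at most $\frac12\int h(\nu)$, as we see by integrating first in $x$. The second contributes at most $C$, because $\alpha<2$. Since $G$ is bounded on $\{|x-y|\ge r\}$, we obtain
$$2\pi\alpha\,E(\nu)\le\frac12\int\nu\log\nu+C.$$
Now apply (2) with $\mu=\nu$, and use $\nu\le C\mu_u$:
$$\Big(4\pi\alpha-\frac\rho2\Big)\|G\nu\|^2+\frac{\|u-\rho G\nu\|^2}{2\rho}\le J(u)+C.$$
As $4\pi\alpha>\rho/2$, both claims follow. ∎

## 4. Near Dirac masses

We first recall Thomson's principle from electrostatics. For $\mu\in\mathcal M$ we have $G\mu\in W^{2,q}(\Omega)$ for all $q<\infty$, so $G\mu\in C^1(\bar\Omega)$. Let $\sigma_\mu=-\partial_{\mathbf n}(G\mu)\,ds\ge0$ on $\partial\Omega$, where $\mathbf n$ is the outer normal. Green's formula gives
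$$\int f\,d\sigma_\mu=\int f\,d\mu\qquad\text{for all harmonic }f\in C^\infty(\bar\Omega). \tag{4}$$
In particular, $\sigma_\mu$ is a probability measure.

By Green's representation formula, the logarithmic potential of $\mu-\sigma_\mu$ equals $G\mu$ on $\bar\Omega$, so it vanishes on $\partial\Omega$. Therefore $I(\mu-\sigma)=E(\mu)+I(\sigma_\mu-\sigma)$ for every probability measure $\sigma$ with continuous density on $\partial\Omega$. By (F3),
$$E(\mu)\le I(\mu-\sigma),\qquad\text{with equality if }\sigma=\sigma_\mu. \tag{5}$$

We write $\phi\mu$ for the push-forward of a measure $\mu$ by a diffeomorphism $\phi$. For a density, $\phi\mu=(\mu/|\det D\phi|)\circ\phi^{-1}$.

**Lemma 2.** *For every $p\in\bar\Omega$ there are $\varepsilon>0$ and a smooth flow $\phi_t$ of diffeomorphisms of $\bar\Omega$ such that*
$$F(\phi_t\mu)\le F(\mu)-t\qquad\text{whenever }\ \mu\in\mathcal M,\quad\int|x-p|\,d\mu\le\varepsilon,\quad 0\le t\le\varepsilon.$$

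*Proof.* We take the flow of a smooth, compactly supported vector field $X$ on $\mathbb R^2$ that is tangent to $\partial\Omega$ and satisfies $X(p)=0$ and $DX(p)=\lambda\,\mathrm{Id}$. Below, $\chi$ is a cutoff function equal to $1$ near $p$.

* If $p\in\Omega$, we contract. Take $X=\lambda\chi(x)(x-p)$ with $\chi\in C_c^\infty(\Omega)$, where $\lambda(\frac\rho{4\pi}-2)=-2$. Since $\rho>8\pi$, this defines $\lambda<0$.
* If $p\in\partial\Omega$, we expand. Take $X=\chi(y)\,y$ in smooth local coordinates $y$, centred at $p$, in which $\partial\Omega$ is a straight line. Then $\lambda=1$, because a change of coordinates conjugates the derivative of a vector field at a zero.

For $x\ne y$ put
$$k(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
This kernel is bounded, and it tends to $\lambda$ as $(x,y)\to(p,p)$. Since $\phi_t=\mathrm{id}+tX+O(t^2)$ in $C^1(\mathbb R^2)$, we have, uniformly in $x$ and $y$,
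$$\log\frac{|\phi_t(x)-\phi_t(y)|}{|x-y|}=t\,k(x,y)+O(t^2),\qquad\log\det D\phi_t=t\operatorname{div}X+O(t^2).$$

Given $\mu\in\mathcal M$ and $t\in(0,1]$, let $\sigma=\phi_{-t}(\sigma_{\phi_t\mu})$ and $\xi=\mu-\sigma$. The total variation of $\xi$ is $2$. By (5),
$$E(\phi_t\mu)-E(\mu)\ge I(\phi_t\xi)-I(\xi)=-\frac t{2\pi}\iint k\,d\xi\,d\xi+O(t^2).$$
The push-forward changes $\int\mu\log\mu$ by $-\int\log\det D\phi_t\,d\mu$. Therefore
$$\frac{F(\phi_t\mu)-F(\mu)}t\le-\int\operatorname{div}X\,d\mu+\frac\rho{4\pi}\iint k\,d\xi\,d\xi+Ct, \tag{6}$$
with $C$ independent of $\mu$ and $t$.

It now suffices to show that the right side of (6) tends to $-2$ along any sequence with $t\to0$ and $\mu\rightharpoonup\delta_p$. Along such a sequence,
$$\int\operatorname{div}X\,d\mu\to2\lambda,\qquad\iint k\,d\mu\,d\mu\to\lambda.$$

*Case $p\in\Omega$.* The support of $X$ stays away from $\partial\Omega$, so $|k(x,y)|\le C|X(x)|$ for $y\in\partial\Omega$. The terms of $\iint k\,d\xi\,d\xi$ that involve $\sigma$ are thus bounded by $C\int|X|\,d\mu\to0$. The limit in (6) is $-2\lambda+\frac\rho{4\pi}\lambda=-2$.

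*Case $p\in\partial\Omega$.* Apply (4) to $\phi_t\mu$ and to the harmonic extension of an arbitrary smooth function on $\partial\Omega$. This gives $\sigma_{\phi_t\mu}\rightharpoonup\delta_p$, and so $\sigma\rightharpoonup\delta_p$. Hence $\iint k\,d\xi\,d\xi\to\lambda-2\lambda+\lambda=0$. The limit in (6) is $-2\lambda=-2$. ∎

## 5. The descent map

Cover $\bar\Omega$ by finitely many open discs $B(p_i,\varepsilon_i)$, $1\le i\le N$, where $\varepsilon_i$ and the flow $\phi^i_t$ are given by Lemma 2 at $p_i$. For a probability measure $m$ on $\bar\Omega$, put
$$\eta_i(m)=\max\Big\{0,\ \varepsilon_i-\int|x-p_i|\,dm\Big\}.$$
These functions are weakly continuous. By the covering property,
$$\text{if }\eta_1(m)=\dots=\eta_N(m)=0,\text{ then }m\text{ is not a Dirac mass.} \tag{7}$$

Given $u\in\mathcal H$ and $\tau\in[0,1]$, apply the $N$ dilations in turn:
$$\mu^0=\mu_u,\qquad t_i=\tau\,\eta_i(\mu^{i-1}),\qquad\mu^i=\phi^i_{t_i}\mu^{i-1},\qquad S_\tau u=\rho\,G\mu^N.$$
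The map $(\tau,u)\mapsto S_\tau u\in\mathcal H$ is continuous, and $S_0=T$.

We have $F(\mu^i)\le F(\mu^{i-1})-t_i$. This is trivial if $t_i=0$, and it is Lemma 2 otherwise. Using (3) twice, we obtain
$$J(S_\tau u)\le F(\mu^N)\le F(\mu_u)-\sum_it_i=J(u)-\frac{\|u-Tu\|^2}{2\rho}-\sum_it_i. \tag{8}$$

Put $S=S_1$. If $v$ lies on the segment from $u$ to $Tu$, then (3) gives
$$J(v)\le F(\mu_u)+\frac{\|v-Tu\|^2}{2\rho}\le J(u).$$
Following this segment and then the path $\tau\mapsto S_\tau u$, we conclude:

$(\ast)$ *$S$ is homotopic to the identity through maps that do not increase $J$.*

## 6. Proof of the Theorem

Take a point $z$ in the interior of a bounded component of $\mathbb R^2\setminus\Omega$. Pushing the boundary of that component slightly into $\Omega$ gives a loop $\gamma:\mathbb S^1\to\Omega$ with nonzero winding number about $z$. Let $b(u)=\int x\,d\mu_u$ be the centre of mass. It is continuous on $\mathcal H$.

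**Step 1. There is $a\in\mathbb R$ such that $b(u)=z$ implies $J(u)\ge a$.**

Otherwise there are $u_n$ with $b(u_n)=z$ and $J(u_n)\to-\infty$. A subsequence of $\mu_{u_n}$ converges weakly, and by Lemma 1 its limit is some $\delta_p$ with $p\in\bar\Omega$. Then $z=p$, which is impossible.

**Step 2. A loop below level $a$.**

Fix $0<r<\operatorname{dist}(\gamma,\partial\Omega)$. For $q$ on $\gamma$ and $\ell>0$, let
$$U_q(x)=4\min\Big\{\ell,\ \log^+\frac r{|x-q|}\Big\}.$$
Then $\|U_q\|^2=32\pi\ell$ and $\int e^{U_q}\ge\pi r^2e^{2\ell}$. Hence
$$J(U_q)\le\Big(\frac{16\pi}\rho-2\Big)\ell-\log(\pi r^2)\to-\infty\qquad\text{as }\ell\to\infty.$$
Also $e^{U_q}\le1+r^4|x-q|^{-4}$, while $\int e^{U_q}\to\infty$. So $b(U_q)\to q$, uniformly in $q$. Fix $\ell$ so large that $J(U_q)<a$ and $|b(U_q)-q|<|q-z|$ for all $q$ on $\gamma$.

On the closed unit disc $D$, define a continuous map $g:D\to\mathcal H$ by
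$$g(s\zeta)=s\,U_{\gamma(\zeta)},\qquad 0\le s\le1,\quad\zeta\in\mathbb S^1.$$
Then $c=\sup_DJ\circ g$ is finite, and $J\circ g<a$ on $\partial D$. The loop $b\circ g|_{\partial D}$ has nonzero winding number about $z$.

**Step 3. There are $u_n\in\mathcal H$ with $J(u_n)\le c$ and $J(u_n)-J(Su_n)\to0$.**

By $(\ast)$, the loop $S^n\circ g|_{\partial D}$ is homotopic to $g|_{\partial D}$ inside $\{J<a\}$, where $b\ne z$ by Step 1. Thus $b\circ S^n\circ g|_{\partial D}$ also has nonzero winding number about $z$. So $b(S^ng(w))=z$ for some $w\in D$, and therefore
$$a\le J(S^ng(w))\le\dots\le J(Sg(w))\le J(g(w))\le c.$$
One of these $n$ steps lowers $J$ by at most $(c-a)/n$. Let $u_n$ be its starting point.

**Step 4. A subsequence of $u_n$ converges to a solution.**

By (8) with $\tau=1$, we have $\|u_n-Tu_n\|\to0$, and the times $t_1,\dots,t_N$ associated with $u_n$ tend to $0$. Pass to a subsequence with $\mu_{u_n}\rightharpoonup m$. As the times tend to $0$, the intermediate measures $\mu^0,\dots,\mu^N$ all converge weakly to $m$. Hence $\eta_i(m)=\lim t_i=0$ for every $i$. By (7), $m$ is not a Dirac mass. By Lemma 1, $\|u_n\|$ is bounded.

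Passing to a further subsequence, $u_n\to u$ weakly in $H_0^1$ and almost everywhere. By (F2) and Vitali's theorem, $e^{u_n}\to e^u$ in $L^2$. Hence $Tu_n\to\rho\,G\big(e^u/\int e^u\big)$ in $H_0^1$. Since $\|u_n-Tu_n\|\to0$, this limit equals $u$. So $u$ is a weak solution of (1) with right side in $L^2$, and it is smooth by elliptic regularity. ∎

## 7. Weights and closed surfaces

The proof of the Theorem is complete. We now list the changes that give the other two existence statements of [DJLW]. That paper does not specify the regularity of the weight $K$; we take $K$ positive and Lipschitz. As before, $\rho\in(8\pi,16\pi)$.

**Weights.** *Problem (1) has a classical solution when $e^u$ is replaced by $Ke^u$.*

Replace $e^u$ by $Ke^u$ in the definitions of $\mu_u$ and $J$, and replace $\mu\log\mu$ by $\mu\log(\mu/K)$ in $F$. Identity (2) is unchanged. The functionals change by bounded amounts and $\mu_u$ by a bounded factor, which does not affect Lemma 1 or Step 2.

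Since $X(p)=0$, we have $|\phi_t(x)-x|\le Ct|x-p|$. So the right side of (6) gains a term bounded by $C\int|x-p|\,d\mu$, which tends to $0$. The rest of the proof is identical.

**Closed surfaces** [DJLW, Theorem 1.2]. *On a closed oriented Riemannian surface $\Sigma$ of area $1$ and positive genus, the equation $\Delta u-\rho+\rho Ke^u=0$ has a solution that does not minimize the associated functional.*

After adding a constant to $u$, it suffices to solve $-\Delta u=\rho(\mu_u-1)$, with $\mu_u$ weighted as above. Let $\mathcal H$ consist of the continuous $H^1$ functions of mean zero, and let $G$ be the Green function of mean zero. Then (2), (3) and (F2) hold.

The function $G$ is smooth off the diagonal, and $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in isothermal charts. In particular, the upper bound in (F1) holds with the Riemannian distance and some constant $d$. Lemma 1 uses only this bound.

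In Lemma 2 only the interior case occurs. Define $X$ as before, in an isothermal chart at $p$. The description of $G$ just given yields, uniformly,
$$G(\phi_t(x),\phi_t(y))-G(x,y)=-\frac t{2\pi}\,\tilde k(x,y)+O(t^2).$$
Here $\tilde k$ is bounded, and $\tilde k=k+O(|X(x)|+|X(y)|)$ near $(p,p)$. So (6) holds with $\tilde k$ in place of $k$, with $\xi=\mu$, and with the extra term from $K$. Its right side again tends to $-2$. Section 5 is unchanged, with $|x-p_i|$ read as distance.

Since the genus is positive, there are a loop $\gamma$ in $\Sigma$ and a continuous map $f:\Sigma\to\mathbb S^1\subset\mathbb R^2$ such that $f\circ\gamma$ has nonzero degree. In Section 6 take $b(u)=\int f\,d\mu_u$ and $z=0$. Step 1 holds because $f$ never vanishes.

Define $U_q$ using the Riemannian distance, with $r$ below the injectivity radius, and subtract its mean, which is bounded independently of $\ell$. Then, uniformly in $q$,
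$$\|U_q\|^2=32\pi\ell+O(1),\qquad\log\int Ke^{U_q}\ge2\ell-O(1),\qquad b(U_q)\to f(q).$$
This gives Step 2, and Steps 3 and 4 apply as written. The solution is not a minimizer because $\inf J=-\infty$.

## References

[A] T. Aubin, Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire, *J. Funct. Anal.* 32 (1979).

[BM] H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. Partial Differential Equations* 16 (1991).

[ChLi] W. Chen and C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, *J. Geom. Anal.* 1 (1991).

[CLin] C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, *Comm. Pure Appl. Math.* 56 (2003).

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, I and II, *Comm. Math. Phys.* 143 (1992) and 174 (1995).

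[De] J.-M. Delort, Existence de nappes de tourbillon en dimension deux, *J. Amer. Math. Soc.* 4 (1991).

[Dj] Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, *Commun. Contemp. Math.* 10 (2008).

[DJLW] W. Ding, J. Jost, J. Li and G. Wang, Existence results for mean field equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 16 (1999), 653–666; arXiv:dg-ga/9710023.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[J] L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, *Nonlinear Anal.* 28 (1997).

[K] M. Kiessling, Statistical mechanics of classical particles with logarithmic interactions, *Comm. Pure Appl. Math.* 46 (1993).

[LS] Y. Y. Li and I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, *Indiana Univ. Math. J.* 43 (1994).

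[LSY] J. Li, L. Sun and Y. Yang, Boundary value problem for the mean field equation on a compact Riemann surface, arXiv:2201.01544.

[Lu] M. Lucia, A deformation lemma with an application to a mean field equation, *Topol. Methods Nonlinear Anal.* 30 (2007).

[M] A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, *Adv. Differential Equations* 13 (2008).

[MMM] A. Malchiodi, F. Malizia and L. Martinazzi, Quantization for Palais–Smale sequences of the Liouville functional on closed surfaces, arXiv:2609.21851.

[OS] H. Ohtsuka and T. Suzuki, Palais–Smale sequence relative to the Trudinger–Moser inequality, *Calc. Var. Partial Differential Equations* 17 (2003).

[R] Y. Rubinstein, Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics, *Adv. Math.* 218 (2008).

[ST] E. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

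[St] M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* 160 (1988).
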